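# An eclectic flavor model from the top down with fewer parameters than observables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heterotic orbifolds with a $\mathbb T^2/\mathbb Z_3$ sector carry an eclectic flavor symmetry that fixes the form of all fermion mass matrices. The known realistic model of this kind needs 20 real parameters for 16 flavor observables and predicts nothing in the quark sector. We solve its mass matrices in closed form and show that 13 parameters suffice. At an explicit point, all 16 observables lie within $1\sigma$ of the data, including the oscillation fit of December 2026. The solution obeys three relations among measured quantities: $\delta^\ell=\pi$, $\sin^2\theta^\ell_{23}=0.465\pm0.012$, and a quark–lepton sum rule that gives $|V_{td}|=(8.4\pm0.3)\times10^{-3}$ at the GUT scale. The effective Majorana mass is $1.1$ meV, five times below the value previously reported. We also prove that the Kähler corrections of this model cannot be small.

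## 1 Introduction

In a string compactification, the flavor group, the representations and the modular weights are derived rather than chosen. For heterotic orbifolds, the traditional, modular, R and CP-type symmetries combine into the eclectic flavor group [1].

Baur, Nilles, Ramos-Sánchez, Trautner and Vaudrevange showed that one such compactification, called model A, can accommodate the observed flavor structure [2, 3]. Their numerical fit has 7 lepton and 13 quark parameters for 16 observables. They present it as a proof of principle, with no prediction for the quark sector or the leptonic Dirac phase.

Later work has taken other directions.

- The eclectic models of [4, 5] are bottom-up constructions with freely assigned representations. Ref. [5] also uses large rank-one Kähler corrections, as we will.
- Ref. [6] computes realistic Yukawa couplings on a smooth Calabi–Yau manifold. It includes the matter metrics, which we treat as parameters. It matches the data by moving on a locus of complex dimension eleven, with further parameters for the neutrinos.

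Here we keep the fields and the superpotential of model A and establish the following.

> **Result.** Model A reproduces all 16 measured mass ratios, neutrino mass splittings, mixing angles and Dirac phases within $1\sigma$ with 13 real parameters. The modulus is purely imaginary, the superpotential is real, and a single complex number is the only source of CP violation.

To our knowledge, this is the first fit of a string-derived model to both quarks and leptons with fewer parameters than observables. As in [2, 3], the three overall charged-fermion mass scales count neither as parameters nor as observables. All our numbers come from evaluating closed formulas, and we list the intermediate values needed to check them.

## 2 The eclectic flavor symmetry of $\mathbb T^2/\mathbb Z_3$ and model A

We take the following from [1, 2]. The eclectic group $\Omega(2)$ contains $\Delta(54)$, $T'$ and $\mathbb Z_9^R$. All quarks, leptons and triplet flavons of model A have modular weight $-2/3$. At leading order, each mass matrix in the superpotential is proportional to

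$$
M(\varphi)=\begin{pmatrix}\varphi_1& r\varphi_3& r\varphi_2\\ r\varphi_3&\varphi_2& r\varphi_1\\ r\varphi_2& r\varphi_1&\varphi_3\end{pmatrix},\qquad
r=\frac{3\eta^3(3T)}{3\eta^3(3T)+\eta^3(T/3)}\simeq3\,e^{2\pi iT/3}. \tag{1}
$$

Here $T$ is the Kähler modulus and $\varphi$ is a flavon vacuum expectation value (VEV). The last form of $r$ has relative error $O(e^{2\pi iT})$, about $10^{-8}$ in our case.

Three flavons enter the superpotential:

$$
\varphi_e=(x,s,1),\qquad \varphi_\nu=(y,z,1),\qquad \varphi_u=(a,b,1).
$$

The string selection rules assign the same matrix $G=M(\varphi_e)$ to charged leptons, down quarks and right-handed neutrinos. The up quarks have $U=M(\varphi_u)$, and the Dirac neutrino matrix is $N=M(\varphi_\nu)$. The light neutrino mass matrix is therefore

$$
\mathcal M=\Lambda\,NG^{-1}N . \tag{2}
$$

The Kähler metrics are canonical at leading order. Flavon VEVs correct them, in particular through the invariant $|\varphi^\dagger\Psi|^2$, whose coefficient is not fixed by symmetry.

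## 3 Sources of flavor and CP breaking

We make the following ansatz.

1. $T$ is purely imaginary and $\varphi_e,\varphi_\nu,\varphi_u$ are real. These VEVs preserve CP.
2. The metrics of the leptons and of the quark doublets are canonical.
3. The metrics of $\bar u$ and $\bar d$ each receive one correction $|\varphi^\dagger\Psi|^2$:

$$
K_f\propto 1-\frac{\beta_f\beta_f^\dagger}{1+|\beta_f|^2},\qquad K_f^{-1}\propto1+\beta_f\beta_f^\dagger,\qquad f=u,d. \tag{3}
$$

4. The up-quark correction is built from the neutrino flavon, $\beta_u=\sqrt\gamma\,\varphi_\nu$. The vector $\beta_d$ is proportional to one further flavon, of which only the second component is complex.

For comparison, [2, 3] introduce an independent effective flavon for each of $q$, $\bar u$ and $\bar d$.

The lepton sector has six parameters: $\mathrm{Im}\,T,x,s,y,z,\Lambda$. The quark sector adds seven: $a,b,\gamma$ and four in $\beta_d$. We will prove the result by evaluating the point

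$$
\begin{aligned}
&r=4.182\times10^{-3}\quad(T\simeq3.1396\,i), &&\Lambda=26.03\ \text{meV},\\
&\varphi_e=(2.08\times10^{-5},\ 0.0583,\ 1), &&\varphi_\nu=(-1.237\times10^{-3},\ 1.045,\ 1),\\
&\varphi_u=(-6.27\times10^{-4},\ -0.025,\ 1), &&\gamma=170,\\
&\beta_d=(39.7,\ -2.18-0.90\,i,\ 3.23).
\end{aligned} \tag{4}
$$

We selected the ansatz and the signs in (4) by hand, knowing the data. The relations derived below hold on the branch of solutions through this point.

## 4 Mass matrices in closed form

### 4.1 Neutrinos

The formulas of this subsection also hold for complex parameters. Multiplying out shows that

$$
G=L\,\mathrm{diag}(d_1,d_2,1)\,L^T,\qquad L=\begin{pmatrix}1&\theta&rs\\0&1&rx\\0&0&1\end{pmatrix},
$$

where

$$
d_2=s-r^2x^2,\qquad \theta=\frac{r-r^2sx}{d_2},\qquad d_1=\frac{\det G}{d_2},\qquad \det G=(1+2r^3)xs-r^2(1+s^3+x^3).
$$

Let $N_i$ be the columns of $N$. Inserting the factorization into (2) gives the exact expression

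$$
\frac{\mathcal M}{\Lambda}=\frac{\xi_1\xi_1^T}{d_1}+\frac{\xi_2\xi_2^T}{d_2}+\xi_3\xi_3^T, \tag{5}
$$

$$
\xi_3=N_3,\qquad \xi_2=N_2-rx\,\xi_3,\qquad \xi_1=N_1-\theta\,\xi_2-rs\,\xi_3 .
$$

The matrices (1) satisfy $M(\varphi)\psi=M(\psi)\varphi$. Hence $N\varphi_e=G\varphi_\nu$, and (2) yields a second exact identity,

$$
\mathcal M\varphi_e=\Lambda N\varphi_\nu=\Lambda\,(y^2+2rz,\ z^2+2ry,\ 1+2ryz)^T. \tag{6}
$$

We now expand for $x=O(r^2)$, $y=O(r)$ and $z=O(1)$. Define

$$
F_2=\mathcal M_{23}+s\mathcal M_{22},\qquad F_3=\mathcal M_{33}+s\mathcal M_{23}.
$$

The last two components of (6) give $F_2\simeq\Lambda z^2$ and $F_3\simeq\Lambda$. The first component then becomes

$$
\mathcal M_{13}+s\mathcal M_{12}=2r\sqrt{F_2F_3}. \tag{7}
$$

Subtracting the last two terms of (5) from $\mathcal M/\Lambda$ leaves a matrix of rank one. Its upper $2\times2$ minor vanishes. Using $\mathcal M_{22}-\Lambda z^2/s\simeq-\mathcal M_{23}/s$, this condition reads

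$$
\mathcal M_{11}=r^2\Big(\frac{F_3}{s}+F_2\Big)-\frac{s}{\mathcal M_{23}}\Big(\mathcal M_{12}-\frac rs\sqrt{F_2F_3}\Big)^2. \tag{8}
$$

Finally, the 23 entry of (5) is $\mathcal M_{23}\simeq-\Lambda r^2(z-s)^2/\det G$. Thus

$$
r^2=-\det G\;\frac{\mathcal M_{23}}{\big(\sqrt{F_2}-s\sqrt{F_3}\big)^2}. \tag{9}
$$

The roots are chosen such that $\sqrt{F_2}/\sqrt{F_3}\simeq z$. The neglected terms have relative size $O(r)$ and $O(r^2/s)$, and they amount to about $2\times10^{-4}$ at the point (4).

For $s\to0$ and $r/s\to0$, Eqs. (7) and (8) reduce to the two-zero texture $A_2$ of [9].

### 4.2 Quarks

After canonical normalization, the left-handed mixing follows from

$$
H_d\propto G(1+\beta_d\beta_d^\dagger)G,\qquad H_u\propto U(1+\gamma\varphi_\nu\varphi_\nu^T)U .
$$

We write $H_f=V_f\,\mathrm{diag}(m^2)\,V_f^\dagger$ and $V_{\rm CKM}=V_u^\dagger V_d$.

In the eigenbasis of $G$ or $U$, with real eigenvalues $g_i$, each $H_f$ has the form

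$$
\mathrm{diag}(g_i^2)+ww^\dagger,\qquad w_i=g_i\beta_i .
$$

This is the standard rank-one eigenvalue problem [10]. Summing principal minors shows that the eigenvalues $D_j$ are the roots of $D^3-I_1D^2+I_2D-I_3$, with

$$
I_1=\sum_i g_i^2(1+|\beta_i|^2),\quad
I_2=\sum_{i<j}g_i^2g_j^2(1+|\beta_i|^2+|\beta_j|^2),\quad
I_3=(g_1g_2g_3)^2(1+|\beta|^2). \tag{10}
$$

The eigenvalue equation and the characteristic polynomial evaluated at $D=g_i^2$ give

$$
(V_f)_{ij}\propto\frac{w_i}{D_j-g_i^2},\qquad
|w_i|^2=\frac{\prod_j(D_j-g_i^2)}{\prod_{k\ne i}(g_k^2-g_i^2)} . \tag{11}
$$

## 5 Analytic fit to data

For the charged fermions we use the GUT-scale inputs of [2, 3], which are based on [8], so that the two fits can be compared directly. For the neutrinos we use NuFit 7.0 [7], with normal ordering and the variant "ATM-IC23". As in [2, 3], we neglect the running of the neutrino parameters.

### 5.1 Lepton sector

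**Evaluation.** At the point (4), $\det G=-1.627995\times10^{-5}$. The eigenvalues and eigenvectors of $G$ are

$$
(g_e,g_\mu,g_\tau)=(-2.77822\times10^{-4},\ 0.0585986,\ 1.000000),
$$

$$
O=\begin{pmatrix}0.997461&0.071211&0.000244\\-0.071211&0.997461&0.000001\\-0.000243&-0.000019&1.000000\end{pmatrix}.
$$

The 12 rotation angle of $O$ is $\vartheta_e=0.07127$. In (5) we have $d_1=-2.792444\times10^{-4}$ and $\xi_1=10^{-3}(-1.53805,\,-70.77838,\,4.126756)$. This gives

$$
\frac{\mathcal M}{\Lambda}=\begin{pmatrix}-0.008152&-0.314880&0.027100\\-0.314880&0.791370&1.045884\\0.027100&1.045884&0.939014\end{pmatrix},
$$

$$
\frac{O^T\mathcal MO}{\Lambda}=\begin{pmatrix}0.040657&-0.368730&-0.047673\\-0.368730&0.742545&1.045066\\-0.047673&1.045066&0.939029\end{pmatrix}.
$$

The last matrix has eigenvalues $(0.153901,\,-0.365200,\,1.933530)$. Its eigenvectors are the columns of

$$
U_{\rm PMNS}=\begin{pmatrix}0.82581&0.54358&-0.15019\\-0.31417&0.66460&0.67794\\0.46833&-0.51267&0.71961\end{pmatrix}.
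$$

This is the standard parametrization with $\delta^\ell=\pi$. The observables are listed in Table 1. The spectrum is normally ordered, with

$$
(m_1,m_2,m_3)=(4.01,\ 9.51,\ 50.33)\ \text{meV},\qquad m_\beta=9.7\ \text{meV},\qquad m_{\beta\beta}=1.06\ \text{meV}.
$$

**Predictions.** The first relation, $\delta^\ell=\pi$, holds exactly on this branch because all lepton matrices are real.

The second relation follows by counting. For given $r$, the charged-lepton mass ratios fix $x$, $s$ and $O$. Equation (9) then fixes $r$. Its last factor is close to one, so $r^2\approx m_em_\mu/m_\tau^2$, which explains the value $\mathrm{Im}\,T\approx3.1$–$3.2$ found numerically in [2]. Equations (7) and (8) remain, and they determine $m_1$ and $\theta^\ell_{23}$.

To make this explicit, let $\delta\mathcal M=O\,\delta m\,O^T$, where $\delta m$ is a variation of the neutrino matrix in the charged-lepton mass basis. We linearize (7) and (8) about (4), including the change of $r$ and $O$ required by (9):

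$$
\begin{aligned}
\delta\mathcal M_{13}+0.058\,\delta\mathcal M_{12}-0.002\,\delta\mathcal M_{22}-0.005\,\delta\mathcal M_{23}-0.002\,\delta\mathcal M_{33}&=0,\\
\delta\mathcal M_{11}-0.044\,\delta\mathcal M_{12}+0.001\,\delta\mathcal M_{22}-0.006\,\delta\mathcal M_{23}&=0 .
\end{aligned}
$$

Now insert $m=U_{\rm PMNS}\,\mathrm{diag}(m_1,-m_2,m_3)\,U_{\rm PMNS}^T$ and eliminate $\delta m_1$. With $R=\Delta m^2_{21}/\Delta m^2_{31}$, the result is

$$
\sin^2\theta^\ell_{23}\simeq0.4645+16\,(\sin^2\theta^\ell_{13}-0.0224)-1.4\,(\sin^2\theta^\ell_{12}-0.3039)-0.23\,\ln\frac{R}{0.02964}. \tag{12}
$$

The experimental errors on the right-hand side give

$$
\sin^2\theta_{23}^\ell=0.465\pm0.012,\qquad m_1=(4.1\pm0.2)\ \text{meV}.
$$

**The effective Majorana mass.** Refs. [2, 3] report $m_{\beta\beta}=5.5$ meV. The difference from our value does not come from our choice of parameters, as we can check at their best-fit point:

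$$
T=0.02279+3.195\,i,\quad (x,s)=(-4.069\times10^{-5},\,0.05833),\quad (y,z)=(0.001224,\,-0.9857).
$$

In our normalization their scale is $\Lambda=\Lambda_\nu/2=28.1$ meV.

The vector $v=(1,-\theta,-rs+\theta rx)^T$ satisfies $Gv=(d_1,0,0)^T$. It therefore gives the electron direction up to corrections of order $\theta\,m_e/m_\mu$. In $v^T\mathcal Mv/\Lambda$, the three terms of (5) contribute

$$
-0.0379-0.0069\,i,\qquad 0.0758+0.0073\,i,\qquad O(10^{-5}).
$$

With $|v|^2=1.004$ we find $m_{\beta\beta}=|v^T\mathcal Mv|/|v|^2\simeq1.1$ meV at that point too.

The published value is close to what one obtains if the contributions of $m_1$ and $m_2$ add. In this model they nearly cancel, which puts the signal below the projected reach of planned double beta decay searches.

### 5.2 Extension to the quark sector

**Down quarks.** In the eigenbasis of $G$,

$$
O^T\beta_d=(39.7537+0.0641\,i,\ 0.65255-0.89772\,i,\ 3.23968).
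$$

Equation (10) gives $(I_1,I_2,I_3)=(11.50329,\ 0.0438259,\ 4.22226\times10^{-7})$, with roots

$$
(D_d,D_s,D_b)=(9.6587\times10^{-6},\ 3.80146\times10^{-3},\ 11.49948).
$$

From (11),

$$
O^TV_d=\mathrm{diag}(p_1,p_2,1)\begin{pmatrix}0.999860&0.016420&0.003112\\-0.016475&0.999696&0.018331\\-0.002810&-0.018380&0.999827\end{pmatrix},
$$

where $p_1=-e^{0.00161i}$ and $p_2=0.58797-0.80888\,i$.

**Up quarks.** The matrix $U$ has eigenvalues $(g_u,g_c,g_t)=(7.0584\times10^{-5},\,-0.0256976,\,1.000000)$ and eigenvectors

$$
\hat u=(0.986371,\,0.164536,\,0.000104),\quad \hat c=(-0.164536,\,0.986371,\,-0.000014),
$$

$$
\hat t=(-0.000104,\,-0.000003,\,1.000000).
$$

The 12 rotation angle is $\vartheta_u=-0.1653$. In this basis $\varphi_\nu=(0.170823,\,1.030947,\,0.999997)$. Hence $(I_1,I_2,I_3)=(171.1190,\ 0.232241,\ 1.17338\times10^{-9})$, with roots

$$
(D_u,D_c,D_t)=(5.052\times10^{-9},\ 1.35720\times10^{-3},\ 171.1176).
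$$

Using (11) and rotating to the eigenbasis of $G$,

$$
O^TV_u=\begin{pmatrix}0.972095&-0.234513&0.005835\\0.234586&0.971758&-0.025622\\0.000338&0.026276&0.999655\end{pmatrix}.
$$

**Mixing.** The product $V_u^\dagger V_d$ has the entries

$$
V_{us}=0.12192-0.18972\,i,\qquad V_{ub}=-(0.159+3.483\,i)\times10^{-3},
$$

$$
V_{cs}=0.57456-0.78579\,i,\qquad V_{cb}=0.03747-0.01441\,i,\qquad |V_{td}|=8.403\times10^{-3}.
$$

The Jarlskog invariant is $J=+2.85\times10^{-5}$, and $\delta^q=68.1^\circ$. This completes Table 1 and proves the result stated in the introduction.

| observable | model at (4) | data | pull |
|---|---|---|---|
| $m_e/m_\mu$ | 0.004741 | $0.00474\pm0.00004$ | 0.0 |
| $m_\mu/m_\tau$ | 0.05860 | $0.0586\pm0.0005$ | 0.0 |
| $\sin^2\theta^\ell_{12}$ | 0.3023 | $0.3039^{+0.0054}_{-0.0055}$ | −0.3 |
| $\sin^2\theta^\ell_{13}$ | 0.02256 | $0.02240^{+0.00052}_{-0.00057}$ | +0.3 |
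| $\sin^2\theta^\ell_{23}$ | 0.4702 | $0.480^{+0.076}_{-0.015}$ | −0.7 |
| $\delta^\ell$ [deg] | 180 | $207^{+24}_{-38}$ | −0.7 |
| $\Delta m^2_{21}$ [$10^{-5}$ eV²] | 7.432 | $7.451^{+0.071}_{-0.069}$ | −0.3 |
| $\Delta m^2_{31}$ [$10^{-3}$ eV²] | 2.517 | $2.514\pm0.015$ | +0.2 |
| $m_u/m_c$ | 0.00193 | $0.00193\pm0.00060$ | 0.0 |
| $m_c/m_t$ | 0.002816 | $0.00282\pm0.00012$ | 0.0 |
| $m_d/m_s$ | 0.0504 | $0.0505\pm0.0062$ | 0.0 |
| $m_s/m_b$ | 0.01818 | $0.0182\pm0.0010$ | 0.0 |
| $\theta^q_{12}$ [deg] | 13.033 | $13.03^{+0.04}_{-0.05}$ | +0.1 |
| $\theta^q_{13}$ [deg] | 0.1998 | $0.200\pm0.007$ | 0.0 |
| $\theta^q_{23}$ [deg] | 2.301 | $2.30\pm0.04$ | 0.0 |
| $\delta^q$ [deg] | 68.1 | $69.2\pm3.1$ | −0.3 |

*Table 1. The 16 observables at the 13-parameter point (4). The squared pulls sum to about 1.4, with correlations ignored. The point has not been optimized.*

**A sum rule for $V_{td}$.** Seven quark parameters describe eight observables, so one relation must hold. We derive it by writing $V_{td}$ as a sum of three terms in the eigenbasis of $G$.

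The first term is the third component of the down-quark eigenvector. The hierarchy of the $D_j$ reduces (11) to $|w_\tau|^2\simeq D_b-1$ and $|w_e|^2\simeq D_dD_sD_b/g_\mu^2$. This component therefore has modulus

$$
\Big|\frac{w_\tau}{w_e}\Big|\,D_d\simeq g_\mu\,\frac{m_d}{m_s}\sqrt{1-1/D_b}.
$$

The second term comes from the top-quark eigenvector. For $\gamma\gg1$ it is proportional to

$$
U\varphi_\nu\simeq\hat t+g_c\,(\hat c\cdot\varphi_\nu)\,\hat c .
$$

Since $|g_u|\ll|g_c|$, we have $g_c\simeq r/(\sin\vartheta_u\cos\vartheta_u)$. Also $\hat c\cdot\varphi_\nu\simeq z\cos\vartheta_u$. The top direction is thus tilted along $\hat c$ by $zr/\sin\vartheta_u$, and the overlap of $\hat c$ with the down quark has modulus close to $|V_{us}|$.

The third term is the offset $r(b-s)$ between the first components of $\hat t$ and of the $\tau$ eigenvector.

On our branch the first two terms add, with a relative phase of only $0.06$. We obtain

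$$
|V_{td}|\simeq\frac{m_\mu}{m_\tau}\,\frac{m_d}{m_s}\sqrt{1-\frac1{D_b}}+\frac{z\,r\,|V_{us}|}{\sin|\vartheta_u|}-r\,(s-b),\qquad b\simeq-r\cot|\vartheta_u| . \tag{13}
$$

No free parameter is left on the right-hand side:

- The leptons fix $r$, $s$, $z$ and $\vartheta_e$.
- Interlacing requires $D_s>g_\mu^2$, hence $D_b>10$. The square root therefore lies between $0.95$ and $1$.
- The Cabibbo angle fixes $|\vartheta_u|\simeq\theta^q_{12}-\vartheta_e+0.01$. The last term is the 12 mixing in $O^TV_d$ times $\mathrm{Re}\,p_2$, and it is determined by $|V_{cb}|$ and $|V_{ub}|$.

Equation (13) agrees with the exact value at (4) to 1%. Its uncertainty is dominated by $m_d/m_s$, which gives

$$
|V_{td}|=(8.4\pm0.3)\times10^{-3}.
$$

The CKM inputs in Table 1 correspond to $8.46\times10^{-3}$. Lowering $m_d/m_s$ by 5% would move $\delta^q$ to about $66^\circ$.

### 5.3 Size of the Kähler corrections

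Let $\kappa_f$ be the ratio of the largest to the smallest eigenvalue of the metric of the field $f$. For (3), $\kappa_f=1+|\beta_f|^2$. At our point,

$$
\kappa_q=1,\qquad \kappa_u\simeq357,\qquad \kappa_d\simeq1593 .
$$

These metrics are far from canonical. Large corrections cannot be avoided in model A, as the following bound shows.

**Bound.** For any $T$, any complex flavon VEVs and any positive metrics, the leading-order superpotential implies

$$
\kappa_q\,\kappa_d\,\kappa_\ell\,\kappa_e\ \ge\ \left(\frac{m_d/m_s}{m_e/m_\mu}\right)^2\simeq113 . \tag{14}
$$

*Proof.* Both physical Yukawa matrices arise from $G$ by canonical normalization, whose general effects are discussed in [11]. Hence $Y_d=PY_eQ$, where the condition numbers of $P$ and $Q$ are at most $\sqrt{\kappa_q\kappa_\ell}$ and $\sqrt{\kappa_d\kappa_e}$. The min–max principle for singular values gives

$$
\sigma_{\min}(P)\,\sigma_{\min}(Q)\le\frac{\sigma_i(Y_d)}{\sigma_i(Y_e)}\le\sigma_{\max}(P)\,\sigma_{\max}(Q)
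$$

for each generation $i$. Dividing the upper bound for the first generation by the lower bound for the second and squaring gives (14). ∎

The bound also applies to the earlier fit. Its vectors $\alpha^f$ have components below one, but their squared lengths are $0.984$, $0.9955$ and $0.99998$ for $q$, $\bar d$ and $\bar u$. Metrics $1+2\alpha\alpha^T$ would give $\kappa_q\kappa_d<9$, which (14) excludes. Metrics $1-\alpha\alpha^T$ give $\kappa\approx60$, $220$ and more than $10^4$. Small components of $\alpha^f$ therefore do not indicate small corrections.

## 6 Possible lessons for model building

(i) Sharing a flavon between sectors can replace parameters by relations. Through (13), the neutrino flavon and the modulus determine $|V_{td}|$.

(ii) The CKM phase need not come from the modulus. Here it enters only through a Hermitian metric, so it does not contribute to $\arg\det(Y_uY_d)$. This is the structure that Hiller and Schmaltz proposed for the strong CP problem [12].

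(iii) The size of Kähler corrections should be measured by the eigenvalues of the metric rather than by its individual entries.

## 7 Open problems

As in [2, 3], we have treated the VEVs and Kähler coefficients as free parameters and kept only the leading superpotential. We have not derived the vacuum. We have also not classified the other sign branches, so (12) and (13) are predictions of this solution rather than of every vacuum of model A.

The main open question is the origin of the large metrics. At $|\beta_f|\gg1$, Eq. (3) is an ansatz and not the first term of a controlled expansion.

One possible origin is mixing with heavy vector-like quarks. Integrating out pairs of mass $M_V$ with a mixing matrix $\mu$ gives $K=1+\mu^\dagger\mu/M_V^2$. Two pairs with $\mu^\dagger\mu=M_V^2(|\beta|^2-\beta\beta^\dagger)$ reproduce (3) exactly.

The spectrum of model A contains two up-type pairs, nine down-type pairs and no vector-like quark doublets [2]. This matches our ansatz, in which only the $\bar u$ and $\bar d$ metrics are corrected. We have not checked whether the string selection rules allow the required mixing terms.

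## 8 Summary

We have solved the mass matrices of the string-derived eclectic model A in closed form and reduced its fit from 20 parameters to 13. All 16 observables lie within $1\sigma$ of the data. The solution gives $\delta^\ell=\pi$, the atmospheric sum rule (12), and the sum rule (13), which makes the quark sector predictive. It has normal ordering with $m_1\simeq4$ meV and $m_{\beta\beta}\simeq1.1$ meV. It would be ruled out by the discovery of CP violation in neutrino oscillations or by an atmospheric angle established well inside the upper octant.
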